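\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\tP}{\tilde P}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\oR}{\overline R}

\title[The Kesten-Stigum theorem beyond $\lambda$-positivity]{On the Kesten-Stigum theorem beyond $\lambda$-positivity:\\ weak and strong laws under a first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider supercritical branching Markov processes with a constant branching rate, driven by a motion which need not be $\lambda$-positive. Jonckheere and Saglietti showed that the number of particles in a set, divided by its mean, converges in $L^2$ exactly when the additive martingale does, and they asked about almost sure convergence. Requiring only a finite mean of the offspring law, we prove that this ratio always converges in probability to the martingale limit, and that for each $q\ge1$ it converges in $L^q$ exactly when the martingale does. We then show that almost sure convergence can fail under their hypotheses. Under growth conditions on the eigenfunction, it holds as soon as a doubly exponential bound on the motion is satisfied, and this scale is sharp. For one-dimensional monotone motions the bound is automatic. As an application we obtain the strong law for branching L\'evy processes with negative drift killed at the origin, in the whole supercritical regime, with a nontrivial limit if and only if the $L\log L$ condition holds. In particular, this gives Kesten's theorem on branching Brownian motion with absorption under the optimal moment condition.
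\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art and motivation}

The theorem of Kesten and Stigum \cite{KS} says that a supercritical branching process with finitely many types, divided by its mean, converges almost surely, and that the limit is nontrivial precisely under an $L\log L$ condition. Its extensions to infinitely many types go back to Asmussen and Hering \cite{AH} and include \cite{CS,EHK}, as well as the recent $L\log L$ theorems of Bansaye, Berah and Cloez \cite{BBC} and of Andr\'e and Duchamps \cite{AD}. These laws of large numbers concern $\lambda$-positive systems, in which the type along a typical line of descent is positive recurrent.

Outside this class, strong laws have been obtained for particular motions, starting with Watanabe \cite{Wat}; see also \cite{Eng} for a weak law for superdiffusions. The best known example is branching Brownian motion with negative drift and absorption at the origin. Kesten \cite{Kes} stated a strong law for it, which Louidor and Saglietti \cite{LS} proved when the offspring number $m$ has a second moment. Hou, Ren and Song \cite{HRS} obtained asymptotic expansions and lowered the requirement for the leading term to $\E(m(\log^+m)^{7+\varepsilon})<\infty$. Both proofs use the explicit transition density.

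The general theory is due to Jonckheere and Saglietti \cite{JS,JS2}. Their main hypothesis is that the motion satisfies $P_y(X_t\in B)\sim h(y)p(t)e^{-\lambda t}\nu(B)$ with $p$ regularly varying. Assuming second moments, they prove that the normalized number of particles in $B$ converges in $L^2$ if and only if the additive martingale is bounded in $L^2$. This gives no law of large numbers when the martingale is unbounded in $L^2$, which happens in Kesten's model even for binary branching. Almost sure convergence beyond $\lambda$-positivity is posed as an open question in \cite[Section 10]{JS}.

\subsection*{Contribution}

We work in the framework of \cite{JS}, with weaker standing assumptions on the motion and with an offspring law of finite mean.

First, we show that the law of large numbers always holds in probability, and that it holds in $L^q$ if and only if the martingale converges in $L^q$ (Theorem \ref{theo:weak}). The case $q=2$ contains the main theorem of \cite{JS}.

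Next, we study almost sure convergence. Under growth conditions on $h$, we prove that the number of particles in $B$ at time $t$ is determined, to leading order, by the configuration at a time of order $\log\log t$ (Theorem \ref{theo:loglog}). As a consequence, the strong law needs very little uniformity in the asymptotics of the motion (Theorem \ref{theo:strong}). It does need some: we construct a system satisfying all the hypotheses of \cite{JS} whose normalized total population converges in $L^2$ but not almost surely (Theorem \ref{theo:counter}).

Finally, we prove a Kesten-Stigum theorem for killed L\'evy processes (Theorem \ref{theo:levy}). To our knowledge this strong law is new for motions with jumps even when the branching is binary. For Brownian motion it replaces the moment conditions of \cite{LS,HRS} by the necessary and sufficient one.

Section \ref{sec:results} contains the statements and Section \ref{sec:examples} the applications. Section \ref{sec:tools} collects first moment estimates. The four general theorems are proved in Sections \ref{sec:weak}--\ref{sec:counter} and the applications in Section \ref{sec:examples2}. Section \ref{sec:conclusions} lists what remains open.

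\section{Preliminaries and main results}\label{sec:results}

\subsection{Preliminaries}

Let $J$ be a locally compact separable metric space and $\partial$ an additional isolated point. Let $X$ be a homogeneous Markov process on $J\cup\{\partial\}$, with right-continuous paths and Borel transition function, for which $\partial$ is absorbing. Functions on $J$ are set to zero at $\partial$.

The branching process starts from one particle at a point $x\in J$, which is fixed throughout. Particles move independently as copies of $X$. At rate $r>0$, each is replaced at its position by an independent number of children distributed as $m$. We suppose that
$$1<m_1:=\E(m)<\infty,\qquad\text{and set}\qquad\beta:=r(m_1-1).$$
We say that \emph{$L\log L$ holds} if $\E(m\log^+m)<\infty$.

Write $\oxi_t$ for the set of particles in $J$ at time $t$, $u_s$ for the position at time $s$ of $u$ or its ancestor, $\xi_t:=\sum_{u\in\oxi_t}\delta_{u_t}$ and $|\xi_t|:=\xi_t(J)$. It is convenient to let absorbed particles go on branching at $\partial$. The total number $Z_t$ of particles is then a continuous-time Galton-Watson process with mean $e^{\beta t}$. Given the genealogical tree, each ancestral trajectory is a copy of $X$. We denote by $(\F_t)$ the filtration of the whole system.

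\subsection{The Kesten-Stigum theorem in probability and in $L^q$}

The following assumptions are in force in the whole paper.

\begin{assump}\label{assumpA}\leavevmode
\begin{enumerate}
\item[A1.] There are $\lambda\in[0,\beta)$ and a Borel function $h:J\to(0,\infty)$ such that $\E_y(h(X_t))=e^{-\lambda t}h(y)$ for all $y\in J$ and $t\ge0$.
\item[A2.] There are a positive function $p$, regularly varying at infinity, a measure $\nu$ on $J$ and a class $\C_X$ of Borel sets with the following property. For each $B\in\C_X$, the function
$$g_B(y,t):=\frac{P_y(X_t\in B)}{h(y)p(t)e^{-\lambda t}}$$
is bounded on $J\times[t_0,\infty)$ for some $t_0=t_0(B)$, and $g_B(y,t)\to\nu(B)$ as $t\to\infty$ for every $y\in J$.
\end{enumerate}
\end{assump}

Set $a:=\beta-\lambda>0$ and
$$w_t(y):=e^{-at}\frac{h(y)}{h(x)},\qquad D_t:=\sum_{u\in\oxi_t}w_t(u_t),\qquad \Lambda_t:=h(x)p(t)e^{at},\qquad W_t:=\frac{\xi_t}{\Lambda_t}.$$
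The process $D$ is the additive martingale. It is nonnegative with mean one, and $D_\infty$ denotes its almost sure limit along the integers. Since $\E_x(W_t(B))=g_B(x,t)\to\nu(B)$, dividing by $\Lambda_t$ is asymptotically the same, up to a constant, as dividing by $\E_x(\xi_t(B'))$ for any $B'\in\C_X$ with $\nu(B')>0$.

\begin{theorem}\label{theo:weak}
Let $B\in\C_X$.
\begin{enumerate}
\item[i.] As $t\to\infty$, $W_t(B)\to\nu(B)D_\infty$ in probability. If $L\log L$ fails, then $D_\infty=0$ almost surely.
\item[ii.] Suppose that $\nu(B)>0$ and $q\in[1,\infty)$. Then $W_t(B)$ converges in $L^q$ if and only if $D_t$ does. For $q>1$,
$$\lim_{t\to\infty}\E_x(W_t(B)^q)=\nu(B)^q\sup_{t\ge0}\E_x(D_t^q)\in(0,\infty].$$
\end{enumerate}
\end{theorem}

In particular, $\xi_t(B)/\xi_t(B')\to\nu(B)/\nu(B')$ in probability on $\{D_\infty>0\}$ whenever $B,B'\in\C_X$ and $\nu(B')>0$.

\subsection{Almost sure convergence}

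Let $\tP_y$ be the $h$-transform of $P_y$, under which $X$ is a Markov process on $J$ with
$$\tE_y(f(X_t))=\frac{e^{\lambda t}}{h(y)}\E_y\big(h(X_t)f(X_t)\big).$$
We abbreviate $\tP:=\tP_x$ and $Y_t:=w_t(X_t)$. For a set $B\in\C_X$ we consider two growth conditions.

\begin{assump}\label{assumpC}\leavevmode
\begin{enumerate}
\item[C1.] There are $\zeta,\gamma,K>0$ such that
$$\tE\big((Y_t/Y_s)^\zeta\big)\le K(1+t)^Ke^{-\gamma(t-s)}\qquad\text{for all }0\le s\le t.$$
\item[C2.] Either $\inf_Bh>0$, or there is $K$ such that $P_x(X_t\in J)\le K(1+t)^Ke^{-\lambda t}$ for all $t\ge0$.
\end{enumerate}
\end{assump}

Condition (C1) asks that $h(X_t)$ grow under $\tP$ at an exponential rate smaller than $a$. The exponent $\zeta$ may be arbitrarily small. Condition (C2) holds for all $B\in\C_X$ if $J\in\C_X$ or if $\lambda=0$.

\begin{theorem}\label{theo:loglog}
Assume (C1).
\begin{enumerate}
\item[i.] If $L\log L$ holds, then $\E_x(D_\infty)=1$.
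\item[ii.] Set $C_*:=8(1+\zeta)/\gamma$, and let $B\in\C_X$ satisfy (C2). Then, whether or not $L\log L$ holds, almost surely
$$\lim_{t\to\infty,\ t\in\N}\ \max_{k\in\N,\ C_*\log\log t\le k\le t}\big|W_t(B)-\E_x(W_t(B)\,|\,\F_k)\big|=0.$$
\end{enumerate}
\end{theorem}

It remains to control the evolution up to time $C_*\log\log t$. Given a Borel set $A$ and a probability $\pi$ on $A$, a \emph{bracket} is a set of functions of the form $\{g:g^-\le g\le g^+\text{ on }A\}$, with $g^\pm$ Borel. Its \emph{width} is $\int(g^+-g^-)\,d\pi$.

\begin{assump}\label{assumpC3}\leavevmode
\begin{enumerate}
\item[C3.] There are Borel sets $A_s\subseteq J$ and numbers $Q_s\ge3$, for $s\ge1$, with
$$\tP(X_s\notin A_s)=O(s^{-2})\qquad\text{and}\qquad\log\log Q_s=o(s),$$
such that at least one of the following holds.
\begin{enumerate}
\item[a.] As $s\to\infty$, $\sup\{|g_B(y,t)-\nu(B)|:y\in A_s,\ t\ge Q_s\}\to0$.
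\item[b.] There is $K$ such that, for every $s$ and every probability $\pi$ on $A_s$, the family $\{g_B(\cdot,t):t\ge t_0\}$ is covered by at most $Q_s$ brackets of width at most $Ks^{-2}$.
\end{enumerate}
\end{enumerate}
\end{assump}

Thus (C3a) allows the motion an almost doubly exponential time to forget a typical position reached at time $s$. Alternative (C3b) involves no rate of convergence, and monotonicity is enough for it.

\begin{proposition}\label{prop:monotone}
Assume (C1), and let $B\in\C_X$. If $J\subseteq\R$ and $y\mapsto P_y(X_t\in B)$ is nondecreasing for every $t$, then (C3b) holds.
\end{proposition}

To pass from lattice times to all times we use the topology of $J$.

\begin{assump}\label{assumpT}\leavevmode
\begin{enumerate}
\item[T1.] If $\mathcal K\subseteq V\subseteq J$, with $\mathcal K$ compact and $V$ open, then $\inf_{y\in\mathcal K}P_y(X_s\in V\text{ for all }s\le\delta)\to1$ as $\delta\to0$.
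\item[T2.] The measure $\nu$ is finite on compact sets. There is a countable family $\mathcal D\subseteq\C_X$ of sets satisfying (C2) and (C3) such that, for any finite measures $\mu_n$ and any $z\ge0$, if $\mu_n(B)\to z\nu(B)$ for all $B\in\mathcal D$ then $\mu_n\to z\nu$ vaguely.
\end{enumerate}
\end{assump}

\begin{theorem}\label{theo:strong}
Assume (C1).
\begin{enumerate}
\item[i.] If $B\in\C_X$ satisfies (C2) and (C3), then for each $\delta>0$ we have $W_{n\delta}(B)\to\nu(B)D_\infty$ almost surely as $n\to\infty$.
\item[ii.] Under (T1) and (T2), almost surely $W_t\to D_\infty\nu$ vaguely as $t\to\infty$ through the reals. If $J\in\mathcal D$, the convergence is weak.
\end{enumerate}
\end{theorem}

\subsection{Failure of the strong law}

Recall that \cite[Theorem 2.6]{JS} assumes, in addition to Assumptions \ref{assumpA}, that $m$ and $h(X_t)$ are square integrable and that the convergence in (A2) is uniform on each set $\{1/n\le h\le n\}$.

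\begin{theorem}\label{theo:counter}
There is a system on a countable space, with binary branching and $\C_X=\{J\}$, which satisfies all the hypotheses just recalled, as well as (C1) and (C2), for which $D$ is bounded in $L^2$ and yet, almost surely,
$$\liminf_{t\to\infty,\ t\in\N}\frac{|\xi_t|}{\E_x(|\xi_t|)}=D_\infty\qquad\text{and}\qquad\limsup_{t\to\infty,\ t\in\N}\frac{|\xi_t|}{\E_x(|\xi_t|)}=\frac98D_\infty.$$
This system satisfies both (C3a) and (C3b) with $\log\log Q_s=O(s)$ in place of $o(s)$.
\end{theorem}

\subsection{Comparison with some previous results}

Theorem \ref{theo:weak} removes the three additional hypotheses of \cite[Theorem 2.6]{JS} and covers every $q\ge1$. Its first part applies even if $D$ is not uniformly integrable. The almost sure result of \cite{JS} requires $\lambda$-positivity and a Lyapunov functional, and Theorem \ref{theo:strong} requires neither. On the other hand, \cite{AH,CS,EHK,BBC,AD} allow reproduction to depend on the type, so our results do not contain theirs. Nor do we recover the higher order terms of \cite{HRS}.

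Several ingredients are borrowed. Conditioning at an intermediate time and truncating large families go back to \cite{AH}. A decomposition into martingale increments, with test functions depending on the terminal time, is used in \cite{BBC}, where it is combined with a contraction property that is not available here. Size-biasing is used as in \cite{LPP}. The statements on the degeneracy of $D_\infty$ in Theorems \ref{theo:weak}(i) and \ref{theo:loglog}(i) are of a known kind, see \cite{BK,Kyp}, and are proved here for completeness. Lemma \ref{lema:lind} adapts the necessity half of the classical weak law for triangular arrays, and brackets come from empirical process theory \cite{VW}.

\section{Examples and applications}\label{sec:examples}

\subsection{L\'evy processes with negative drift killed at the origin}

Let $S$ be a real L\'evy process, not compound Poisson, such that the law of $S_1$ is not concentrated on an arithmetic progression. Suppose that $\Psi(z):=\log\E_0(e^{zS_1})$ is finite in a neighborhood of some $\vartheta>0$ with $\Psi'(\vartheta)=0$, and set $\lambda:=-\Psi(\vartheta)>0$. Let $X$ be $S$ killed at $\tau:=\inf\{t:S_t\le0\}$, so that $J=(0,\infty)$.

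Under the measure $P^*_y$ with density $e^{\vartheta(S_t-y)+\lambda t}$ with respect to $P_y$, the process $S$ is centered with finite variance. Let $V$ and $\hat V$ be the renewal functions of its descending and ascending ladder heights under $P^*$. Put $h(y):=e^{\vartheta y}V(y)$, and let $\nu$ be the probability on $J$ with density proportional to $e^{-\vartheta y}\hat V(y)$. This is the Yaglom limit of $X$, see \cite{KP}.

\begin{theorem}\label{theo:levy}
Suppose that $m_1<\infty$ and $r(m_1-1)>\lambda$. Then for every $x>0$, almost surely,
$$\frac{\xi_t}{\E_x(|\xi_t|)}\longrightarrow D_\infty\,\nu\qquad\text{weakly as }t\to\infty.$$
Moreover:
\begin{enumerate}
\item[i.] If $L\log L$ holds, then $|\xi_t|/\E_x(|\xi_t|)\to D_\infty$ in $L^1$, and $D_\infty>0$ almost surely on the event of non-extinction. On this event, $\xi_t/|\xi_t|\to\nu$ weakly almost surely.
\item[ii.] If $L\log L$ fails, then $D_\infty=0$ almost surely.
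\end{enumerate}
\end{theorem}

Kesten's model is the case of Brownian motion with drift $-\vartheta$. There $\lambda=\vartheta^2/2$, $h(y)\propto ye^{\vartheta y}$ and $\nu(dy)=\vartheta^2ye^{-\vartheta y}dy$.

\subsection{Stable motions in $\R^d$}

Our second example illustrates (C3a). For Brownian motion and offspring laws of finite variance, the result goes back to \cite{Wat}.

\begin{theorem}\label{theo:stable}
Let $X$ be an isotropic stable process in $\R^d$ of index $\sigma\in(0,2]$, and let $f$ be the density of $X_1-X_0$. If $1<m_1<\infty$, then almost surely $t^{d/\sigma}e^{-\beta t}\xi_t$ converges vaguely to $f(0)D_\infty$ times Lebesgue measure, where $D_\infty=\lim_te^{-\beta t}|\xi_t|$.
\end{theorem}

\section{Many-to-one estimates}\label{sec:tools}

Fix $B\in\C_X$. The letter $C$ denotes constants which may depend on $x$, on $B$ and on the model. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, we may enlarge $t_0$ to a positive integer and find $\alpha>0$ such that $p(s)/p(t)\le C(t/s)^\alpha$ for $t_0\le s\le t$. In particular $1/p(t)\le Ct^\alpha$. We also use that $p(t-s)/p(t)\to1$ when $s=o(t)$.

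The many-to-one formula $\E_y(\xi_t(f))=e^{\beta t}\E_y(f(X_t))$ gives, for $s\le t$,
$$W_{s,t}:=\E_x(W_t(B)\,|\,\F_s)=\xi_s(w_sL_{s,t}),\qquad L_{s,t}(y):=\frac{e^{\lambda(t-s)}P_y(X_{t-s}\in B)}{h(y)p(t)}.$$
For $t\ge t_0$, the process $(L_{s,t}(X_s))_{s\le t}$ is a $\tP$-martingale with mean $g_B(x,t)\le C$. We have the bounds
\begin{align}
L_{s,t}&=\frac{p(t-s)}{p(t)}\,g_B(\cdot,t-s)\le C\Big(\frac t{t-s}\Big)^\alpha&&\text{if }t-s\ge t_0,\label{eq:L1}\\
w_sL_{s,t}&\le e^{\beta(t-s)}/\Lambda_t\le Ct^\alpha e^{\beta(t-s)-at}&&\text{if }t\ge t_0.\label{eq:L2}
\end{align}
Since $\oxi_k$ is finite, (A2) shows that for each fixed $k$
\begin{equation}\label{eq:fixedk}
\lim_{t\to\infty}W_{k,t}=\nu(B)D_k\qquad\text{almost surely.}
\end{equation}

We observe the process in steps of length one. For $s\ge1$ and $v\in\oxi_s$, let $n_v$ be the number of descendants at time $s$, absorbed or not, of the ancestor of $v$ at time $s-1$. We call these descendants a \emph{family}. For a Borel function $G=G(n,y,y')\ge0$ define
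$$R_s(G):=\sum_{v\in\oxi_s}w_s(v_s)G(n_v,v_{s-1},v_s),\qquad\oR_s(G):=\E_x(R_s(G)\,|\,\F_{s-1}),$$
and $\Delta_s(G):=R_s(G)-\oR_s(G)$. A function on $J$ is regarded as a function of $y'$, so that
$$W_{s,t}-W_{s-1,t}=\Delta_s(L_{s,t}).$$
Write $Z:=Z_1$. Let $\hat Z$ be independent of $X$, with the size-biased law $P(\hat Z=n)=ne^{-\beta}P(Z=n)$, and put
$$\langle G\rangle_s:=\tE\big(G(\hat Z,X_{s-1},X_s)\big),\qquad\varphi(z):=P(\hat Z>e^z).$$
By \cite{Ath}, $L\log L$ holds if and only if $\E(Z\log^+Z)<\infty$, that is, if and only if $\int_0^\infty\varphi<\infty$.

\begin{lemma}\label{lema:step}
We have
\begin{equation}\label{eq:step}
\oR_s(G)=\sum_{u\in\oxi_{s-1}}w_{s-1}(u_{s-1})\,\tE_{u_{s-1}}\big(G(\hat Z,X_0,X_1)\big)
\end{equation}
and $\E_x(R_s(G))=\langle G\rangle_s$. If $nw_s(y')G(n,y,y')\le\varepsilon$ identically, then $\E_x|\Delta_s(G)|\le(\varepsilon\langle G\rangle_s)^{1/2}$ and, for $z>0$,
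\begin{equation}\label{eq:bern}
P_x\big(|\Delta_s(G)|>z\,\big|\,\F_{s-1}\big)\le2\exp\Big(-\frac{z^2}{2\varepsilon(\oR_s(G)+z)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Conditioning on the tree, we see that the family of a particle at $y$ contributes on average
$$\sum_nnP(Z=n)\,\E_y\big(w_s(X_1)G(n,y,X_1)\big)=w_{s-1}(y)\,\tE_y\big(G(\hat Z,y,X_1)\big).$$
This gives the two identities. Given $\F_{s-1}$, the contributions of different families are independent. Under the last hypothesis each lies in $[0,\varepsilon]$, so the conditional variance of $R_s(G)$ is at most $\varepsilon\oR_s(G)$. The two bounds follow from the inequalities of Cauchy-Schwarz and Bernstein.
\end{proof}

The next lemma allows us to dispense with moment conditions. It says that first moment bounds may be multiplied by the nonincreasing factor
$$\rho_k:=\exp\Big(-\sum_{j=1}^k\varphi(\beta j)\Big),$$
and that this factor restores the summability which $L\log L$ would provide.

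\begin{lemma}\label{lema:damp}\leavevmode
\begin{enumerate}
\item[i.] For each $c>0$, $\sum_k\rho_k\varphi(ck)<\infty$ and $\sup_kk\rho_k\varphi(ck)<\infty$.
\item[ii.] If $\sum_k\rho_k\langle G_k\rangle_k<\infty$, then $\sum_k\big(R_k(G_k)+\oR_k(G_k)\big)<\infty$ almost surely.
\item[iii.] If $L\log L$ fails, then $D_\infty=0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\ge\beta$ the series in (i) converges because $\rho_k\varphi(\beta k)\le\rho_{k-1}-\rho_k$. For $c<\beta$ we have $\rho_k\varphi(ck)\le\rho_i\varphi(\beta i)$ with $i=\lfloor ck/\beta\rfloor$, and each $i$ occurs a bounded number of times. The terms of the series are nonincreasing, which gives the second claim in (i).

Let $\Omega_T$ be the event that, for every integer $j>T$, all families at time $j$ have size at most $e^{\beta j}$. Since $\E(Z)<\infty$,
$$P_x(\Omega_T^c)\le\sum_{j>T}e^{\beta(j-1)}P(Z>e^{\beta j})\longrightarrow0\qquad\text{as }T\to\infty.$$
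On $\Omega_T$, neither $R_k(G)$ nor $\oR_k(G)$ changes if we keep only the lines of descent whose families at the times $T<j<k$ obey this bound. Applying \eqref{eq:step} at each step to these restricted sums, we get
$$\E_x\big(\one_{\Omega_T}(R_k(G)+\oR_k(G))\big)\le2\langle G\rangle_k\prod_{T<j<k}(1-\varphi(\beta j))\le2e^{T+1}\rho_k\langle G\rangle_k.$$
This proves (ii). If $L\log L$ fails then $\rho_k\to0$, and (iii) follows from the case $G=1$ and Fatou's lemma.
\end{proof}

Finally, fix $\theta:=1-a/(4\beta)\in[3/4,1)$, and split
$$L_{s,t}=L'_{s,t}+L''_{s,t},\qquad L'_{s,t}:=L_{s,t}\one_{\{n\le e^{at/4}\}}.$$
For $t$ large and $\theta t\le s\le t$, \eqref{eq:L2} gives $w_sL_{s,t}\le e^{-at/2}$. Hence, by Lemma \ref{lema:step} and the independence of $\hat Z$ and $X$,
\begin{equation}\label{eq:late}
\E_x|\Delta_s(L'_{s,t})|\le Ce^{-at/8}\qquad\text{and}\qquad\langle L''_{s,t}\rangle_s\le C\varphi(at/4).
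\end{equation}

\section{Proof of Theorem \ref{theo:weak}}\label{sec:weak}

The proof has three parts. We first show that the convergence of $D$ forces every sum dominated by $D$ to concentrate. We then deduce convergence in probability, and finally convergence in $L^q$.

\subsection{Part I}

Let $w_k^*:=\max_{u\in\oxi_k}w_k(u_k)$, with $\max\emptyset:=0$.

\begin{lemma}\label{lema:lind}
There are $\F_k$-measurable variables $\eta_k\in[0,\infty]$, $k\in\N$, tending to zero almost surely, such that for every real $\ell\ge k$ and every Borel $G:J\to[0,1]$,
$$\E_x\Big(\big|\xi_\ell(w_\ell G)-\E_x(\xi_\ell(w_\ell G)\,|\,\F_k)\big|\ \Big|\ \F_k\Big)\le\eta_k.$$
\end{lemma}

\begin{proof}
Write $\E^k$ for expectation given $\F_k$. By martingale convergence,
$$\varepsilon_k:=D_k+\log\E^k(e^{-D_\infty})\longrightarrow0\qquad\text{almost surely.}$$
For $u\in\oxi_k$ let $D^u_\ell$ be the contribution to $D_\ell$ of the descendants of $u$. These variables are conditionally independent, with means $w^u:=w_k(u_k)$. As $e^{-D}$ is a bounded submartingale,
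\begin{equation}\label{eq:defect}
\sum_{u\in\oxi_k}\big(w^u+\log\E^k(e^{-D_\ell^u})\big)=D_k+\log\E^k(e^{-D_\ell})\le\varepsilon_k.
\end{equation}
Each summand is nonnegative by Jensen's inequality.

Take first $\ell=k+1$. Given that the family of $u$ has size $n$, the mean of $D^u_{k+1}$ is $ne^{-\beta}w^u$. By Jensen's inequality again, the summand is at least $\chi(w^u)$, where
$$\chi(z):=z+\log\E\big(\exp(-ze^{-\beta}Z)\big).$$
Since $Z$ is not constant, $\chi$ is strictly convex, and $\chi(0)=\chi'(0)=0$. Thus $\chi(w_k^*)\le\varepsilon_k$ implies that $w_k^*\to0$ almost surely.

Now let $\ell\ge k$ be arbitrary, and suppose that $w_k^*\le1/2$. Then $b_u:=1-\E^k(e^{-D_\ell^u})\le w^u\le1/2$, so $-b_u\le\log(1-b_u)+b_u^2$. Using $z\wedge z^2\le3(z-1+e^{-z})$ and \eqref{eq:defect}, we obtain
$$\sum_u\E^k\big(D_\ell^u\wedge(D_\ell^u)^2\big)\le3\sum_u(w^u-b_u)\le3(\varepsilon_k+w_k^*D_k)=:\varepsilon_k'.$$
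The contribution of $u$ to $\xi_\ell(w_\ell G)$ lies in $[0,D_\ell^u]$. Split it according to whether $D_\ell^u\le1$ or not. The first parts have total conditional variance at most $\varepsilon'_k$, and the second parts have total conditional mean at most $\varepsilon_k'$. We may therefore take $\eta_k:=\sqrt{\varepsilon_k'}+2\varepsilon_k'$ if $w_k^*\le1/2$, and $\eta_k:=\infty$ otherwise.
\end{proof}

\subsection{Part II}

If $L\log L$ fails, then $D_\infty=0$ by Lemma \ref{lema:damp}. By Jensen's inequality and \eqref{eq:fixedk},
$$\limsup_{t\to\infty}\E_x(W_t(B)\wedge1)\le\E_x\big((\nu(B)D_k)\wedge1\big),$$
which tends to zero as $k\to\infty$.

Suppose that $L\log L$ holds, so that $z\varphi(z)\to0$ as $z\to\infty$. Let $\ell:=t-\lfloor(1-\theta)t\rfloor$. Summing \eqref{eq:late} over $s=\ell+1,\dots,t$ gives
$$\E_x|W_t(B)-W_{\ell,t}|\le Ct\big(e^{-at/8}+\varphi(at/4)\big)\longrightarrow0.$$
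By \eqref{eq:L1} we have $L_{\ell,t}\le C$, so Lemma \ref{lema:lind} yields $\E_x(|W_{\ell,t}-W_{k,t}|\wedge1)\le\E_x((C\eta_k)\wedge1)$. Let $t\to\infty$, use \eqref{eq:fixedk}, and then let $k\to\infty$. This proves (i).

\subsection{Part III}

We know that $\E_x(W_t(B))\to\nu(B)>0$. By (i) and Scheff\'e's lemma, $W_t(B)$ converges in $L^1$ if and only if $\E_x(D_\infty)=1$. The same is true of $D_t$, which settles the case $q=1$.

Let $q>1$. Jensen's inequality, \eqref{eq:fixedk} and Fatou's lemma give
$$\liminf_{t\to\infty}\E_x(W_t(B)^q)\ge\nu(B)^q\,\E_x(D_k^q)\qquad\text{for every }k.$$
It remains to show that $W_t(B)$ converges in $L^q$ when $D$ is bounded in $L^q$. In that case $\E(Z^q)<\infty$, because $\E_x(D_1|Z)=e^{-\beta}Z$. By Minkowski's inequality and induction, $\E(Z_i^q)\le\E(Z^q)^i$ for $i\in\N$.

Choose $\varepsilon\in(0,1)$ with $\varepsilon\log\E(Z^q)<a((q\wedge2)-1)$, and now put $i:=\lfloor\varepsilon t\rfloor$ and $\ell:=t-i$. For $u\in\oxi_\ell$ let $\Xi_u$ be the contribution of its descendants to $W_t(B)$. Let $q'\in\{q,q\wedge2\}$. Bounding $(\Lambda_t\Xi_u)^{q'-1}$ by means of the total number of descendants, and conditioning on the tree, we find
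$$\E_x(\Xi_u^{q'}\,|\,\F_\ell)\le\Lambda_t^{-q'}\E(Z_i^{q'})P_{u_\ell}(X_i\in B)\le\Lambda_t^{1-q'}\E(Z^q)^i\,\E_x(\Xi_u\,|\,\F_\ell).$$
The factor $\Lambda_t^{1-q'}\E(Z^q)^i$ tends to zero by the choice of $\varepsilon$. Apply, given $\F_\ell$, the von Bahr-Esseen inequality if $q\le2$ and Rosenthal's inequality if $q>2$. This gives
$$\E_x|W_t(B)-W_{\ell,t}|^q\le o(1)\,\E_x\big(W_{\ell,t}+W_{\ell,t}^{q/2}\big).$$
By \eqref{eq:L1} we have $W_{\ell,t}\le CD_\ell$, and the variables $D_\ell^q$ are uniformly integrable. Hence the right-hand side tends to zero. By (i), $W_{\ell,t}$ then converges to $\nu(B)D_\infty$ in probability, and therefore in $L^q$. This proves (ii).

\section{Proof of Theorem \ref{theo:loglog}}\label{sec:loglog}

Set $c:=\gamma/(4(1+\zeta))$, so that $C_*=2/c$. By the many-to-one formula, Markov's inequality and (C1) with $s=0$,
\begin{equation}\label{eq:wmax}
P_x(w_k^*>e^{-2ck})\le e^{2ck}\,\tP(Y_k>e^{-2ck})\le K(1+k)^Ke^{-\gamma k/2}.
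\end{equation}
Consequently the function $H_k:=\one_{\{nw_k(y')\le e^{-ck}\}}$ satisfies
\begin{equation}\label{eq:H}
\langle1-H_k\rangle_k\le\varphi(ck)+K(1+k)^Ke^{-\gamma k/2}.
\end{equation}
Lemma \ref{lema:step} gives $\E_x|D_k-D_{k-1}|\le e^{-ck/2}+2\langle1-H_k\rangle_k$. Under $L\log L$ this is summable, which proves (i).

For (ii), all times in this section are integers and $\ell:=\lceil\theta t\rceil$. Part I treats the times up to $\ell$, where $L_{k,t}$ is bounded. Part II estimates the influence of families of nearly macroscopic weight. Part III uses this estimate to treat the times after $\ell$.

\subsection{Part I}

At time $k$ the weights are exponentially small. This allows us to control doubly exponentially many test functions at once.

\begin{lemma}\label{lema:unif}
Let $A_k$ be Borel sets with $\sum_k\tP(X_k\notin A_k)<\infty$, and let $\mathcal G_k$ be countable families of Borel functions $J\to[0,1]$. Suppose that there is $K'$ such that, for all large $k$ and every probability $\pi$ on $A_k$, the family $\mathcal G_k$ is covered by at most $\exp(e^{ck/2})$ brackets of width at most $K'k^{-2}$. Then
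$$\sum_k\sup_{G\in\mathcal G_k}|\Delta_k(G)|<\infty\qquad\text{almost surely.}$$
\end{lemma}

\begin{proof}
Let $H'_k:=H_k\one_{\{y'\in A_k\}}$. For every $G\in\mathcal G_k$,
$$|\Delta_k(G(1-H_k'))|\le R_k(1-H_k')+\oR_k(1-H_k').$$
The right-hand side is almost surely summable, by \eqref{eq:H} and Lemma \ref{lema:damp}.

Condition now on $\F_{k-1}$. The measure $A\mapsto\oR_k(\one_AH_k')$ is carried by $A_k$ and has mass at most $D_{k-1}$. If it vanishes, so do all the $\Delta_k(GH_k')$. Otherwise let $\pi$ be its normalization, and choose brackets for $\pi$, with endpoints truncated to $[0,1]$. If $G^-\le G\le G^+$ on $A_k$, then
$$\Delta_k(G^-H_k')-K'k^{-2}D_{k-1}\le\Delta_k(GH_k')\le\Delta_k(G^+H_k')+K'k^{-2}D_{k-1}.$$
Apply \eqref{eq:bern} to each $G^\pm H_k'$, with $\varepsilon=e^{-ck}$ and $z=k^{-2}(1+D_{k-1})$. We obtain
$$P_x\Big(\sup_{G\in\mathcal G_k}|\Delta_k(GH_k')|>\frac{(K'+1)(1+D_{k-1})}{k^2}\ \Big|\ \F_{k-1}\Big)\le4\exp\Big(e^{ck/2}-\frac{e^{ck}}{4k^4}\Big).$$
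Since $\sup_kD_k<\infty$ almost surely, the Borel-Cantelli lemma finishes the proof.
\end{proof}

Take $A_k=J$. Let $\mathcal G_k$ consist of the functions $g_B(\cdot,s)$ with $s$ an integer in $[t_0,\exp(e^{ck/2})]$, divided by a common upper bound. Each of them is a bracket of width zero. If $C_*\log\log t\le j\le\ell$ and $t$ is large, then $t_0\le t-j\le\exp(e^{cj/2})$. So by \eqref{eq:L1}, $L_{j,t}$ is a bounded multiple of an element of $\mathcal G_j$. Therefore, almost surely,
\begin{equation}\label{eq:early}
\max_{C_*\log\log t\le k\le\ell}|W_{\ell,t}-W_{k,t}|\le C\sum_{j>C_*\log\log t}\ \sup_{G\in\mathcal G_j}|\Delta_j(G)|\longrightarrow0.
\end{equation}

\subsection{Part II}

After time $\ell$, the function $L_{k,t}$ may be polynomially large. Define
$$F_k:=\max_{k+t_0\le t\le2k}L_{k,t},\qquad\text{so that }F_k\le Ck^\alpha\text{ by \eqref{eq:L1}.}$$

\begin{lemma}\label{lema:window}
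Under (C1) and (C2), for every $b>0$,
$$\sum_k\rho_k\,\tE\Big((1+F_k(X_k))\,\one_{\{k^{-b}<\hat ZY_k\le k^b\}}\Big)<\infty.$$
\end{lemma}

\begin{proof}
Let $\kappa:=\alpha/(1+\alpha)<1$. For $N$ a large power of two, put
$$I_N:=\{k\in[N,2N):(2N)^{-b}<\hat ZY_k\le(2N)^b\},\qquad\Sigma_N:=\sum_{k\in I_N}(1+F_k(X_k)).$$
We shall prove that
\begin{equation}\label{eq:block}
\tE(\Sigma_N)\le CN^{-1}+CN^\kappa(\log N)^2\varphi(cN).
\end{equation}
This suffices, because $\rho_N\varphi(cN)\le C/N$ by Lemma \ref{lema:damp}(i), so that $\rho_N\tE(\Sigma_N)$ is summable over the powers of two.

For a constant $d$, let $E_N$ be the event on which both of the following hold:
\begin{enumerate}
\item[(a)] $Y_j\le N^de^{-4c(j-i)}Y_i$ for all $0\le i\le j\le4N$;
\item[(b)] $Y_k\ge N^{-d}e^{-at}$ for all $N\le k\le t\le4N$ such that $L_{k,t}(X_k)\ge1$.
\end{enumerate}
Since $4c\zeta\le\gamma$, (C1) shows that (a) fails for a given pair with probability at most $CN^{K-d\zeta}$. Consider (b) for a given pair. If $\inf_Bh>0$, the martingale property and (C1) bound the probability of failure by
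\begin{align*}
\tE\big(L_{k,t}(X_k)\one_{\{Y_k<N^{-d}e^{-at}\}}\big)&=\tE\Big(\frac{\one_B(X_t)}{h(X_t)p(t)}\one_{\{Y_k<N^{-d}e^{-at}\}}\Big)\\
&\le CN^\alpha\,\tP\Big(\frac{Y_t}{Y_k}\ge N^d\frac{\inf_Bh}{h(x)}\Big)\le CN^{\alpha+K-d\zeta}.
\end{align*}
In the second case of (C2) we have $\tE(h(x)/h(X_k))=e^{\lambda k}P_x(X_k\in J)\le CN^K$. Failure of (b) implies $h(x)/h(X_k)>N^d$, so it has probability at most $CN^{K-d}$. We can thus fix $d$ so large that $\tP(E_N^c)\le CN^{-2-\alpha}$. As $\Sigma_N\le CN^{1+\alpha}$, the event $E_N^c$ contributes at most $C/N$ to $\tE(\Sigma_N)$.

We now work on $E_N$. If $i<j$ belong to $I_N$, then $Y_j/Y_i\ge(2N)^{-2b}$, and (a) forces $j-i\le C\log N$. So $I_N$ has at most $C\log N$ elements. If $I_N$ is not empty, then (a) with $i=0$ gives
$$\hat Z>(2N)^{-b}N^{-d}e^{4cN}>e^{cN}.$$
Let $k\in I_N$ and $k+t_0\le t\le2k$. If $t-k>N^\kappa$, then $L_{k,t}\le CN^{(1-\kappa)\alpha}=CN^\kappa$ by \eqref{eq:L1}. If $t-k\le N^\kappa$ and $L_{k,t}(X_k)\ge1$, then (b) and \eqref{eq:L2} give
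$$N^{-d}e^{-at}\le Y_k\le Y_kL_{k,t}(X_k)\le CN^\alpha e^{\beta N^\kappa-at}.$$
As $k\in I_N$, this forces $t$ to belong to
$$\mathcal T:=\{t\in[N,4N]:|at-\log\hat Z|\le CN^\kappa\}.$$
This set has at most $CN^\kappa$ elements and depends only on $\hat Z$. Writing $L_t^*:=\max_{k\le t-t_0}L_{k,t}(X_k)$, we conclude that
$$\Sigma_N\one_{E_N}\le C(\log N)\,\one_{\{\hat Z>e^{cN}\}}\Big(N^\kappa+\sum_{t\in\mathcal T}L_t^*\Big).$$
For $t\in[N,4N]$ we have $L_t^*\le CN^\alpha$, and $\tP(L_t^*>z)\le C/z$ by Doob's maximal inequality. Hence $\tE(L_t^*)\le C\log N$. Since $\hat Z$ is independent of $X$, \eqref{eq:block} follows.
\end{proof}

\subsection{Part III}

In view of \eqref{eq:early}, it remains to prove that
\begin{equation}\label{eq:lateas}
\max_{\ell\le k\le t}|W_{k,t}-W_{\ell,t}|\longrightarrow0\qquad\text{almost surely.}
\end{equation}
For $\ell<k\le t-t_0$ we have $t\le2k$, so $L_{k,t}\le F_k$. We split $L_{k,t}$ by means of the three indicators
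\begin{gather*}
\one_k^{\rm s}:=\one_{\{nw_{k-1}(y)\le1,\ nw_k(y')\le k^{-\alpha-6}\}},\qquad\one_k^{\rm m}:=\one_{\{nw_{k-1}(y)\le1,\ nw_k(y')>k^{-\alpha-6}\}},\\
\one_k^{\rm l}:=\one_{\{nw_{k-1}(y)>1\}}.
\end{gather*}

\emph{Small terms.} Lemma \ref{lema:step} with $\varepsilon=Ck^{-6}$ gives $\E_x|\Delta_k(L_{k,t}\one_k^{\rm s})|\le Ck^{-3}$. This is summable over all pairs $(k,t)$ with $\ell<k\le t-t_0$. So the sum over $k$ of $|\Delta_k(L_{k,t}\one_k^{\rm s})|$ tends to zero almost surely as $t\to\infty$.

\emph{Medium terms.} We have
$$|\Delta_k(L_{k,t}\one_k^{\rm m})|\le R_k(F_k\one_k^{\rm m})+\oR_k(F_k\one_k^{\rm m}),$$
and the right-hand side does not depend on $t$. For $b\ge\alpha+6$,
$$\langle F_k\one_k^{\rm m}\rangle_k\le\tE\big(F_k(X_k)\one_{\{k^{-b}<\hat ZY_k\le k^b\}}\big)+Ck^\alpha\,\tP(Y_k>k^bY_{k-1}).$$
By (C1) the last term is summable if $b$ is large. By Lemmas \ref{lema:window} and \ref{lema:damp}(ii), the medium terms are therefore dominated by the tail of an almost surely convergent series.

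\emph{Large terms.} Let $G_{k+1}:=\one_{k+1}^{\rm l}/(nw_k(y))$. Given $\F_k$, the expected number of $u\in\oxi_k$ whose family at time $k+1$ has size larger than $1/w_k(u_k)$ equals
$$\sum_{u\in\oxi_k}P\big(Z>1/w_k(u_k)\big)=e^\beta\,\oR_{k+1}(G_{k+1}),$$
by \eqref{eq:step}. Moreover, $\langle G_{k+1}\rangle_{k+1}\le\tP(1<\hat ZY_k\le k^2)+k^{-2}$. By Lemmas \ref{lema:window} and \ref{lema:damp}(ii) and the conditional Borel-Cantelli lemma, there are almost surely only finitely many such families. So $R_k(L_{k,t}\one_k^{\rm l})=0$ for all large $k$ and all $t$. By \eqref{eq:wmax}, we also have $w_{k-1}^*\le e^{-ck}$ for all large $k$. For such $k$, \eqref{eq:step} gives
$$0\le-\Delta_k(L_{k,t}\one_k^{\rm l})=\oR_k(L_{k,t}\one_k^{\rm l})\le\varphi(ck)\,W_{k-1,t}.$$

\emph{The last $t_0$ steps.} For $t-t_0<k\le t$ we use \eqref{eq:late}. The terms $|\Delta_k(L'_{k,t})|$ have summable means over all such pairs with $t$ large. The terms $|\Delta_k(L''_{k,t})|$ are almost surely summable by Lemma \ref{lema:damp}, because $\sum_{t=k}^{k+t_0-1}\langle L''_{k,t}\rangle_k\le C\varphi(ak/4)$.

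\emph{Conclusion.} Almost surely, for large $t$ and $\ell<k\le t$, we can write $W_{k,t}-W_{k-1,t}=\varepsilon_{k,t}-\eta_{k,t}$, where
$$\sum_{\ell<k\le t}|\varepsilon_{k,t}|\longrightarrow0\qquad\text{and}\qquad0\le\eta_{k,t}\le\varphi(ck)W_{k-1,t}.$$
Since $\eta_{k,t}\ge0$, it follows that
$$\max_{\ell\le k\le t}W_{k,t}\le W_{\ell,t}+o(1)\le CD_\ell+o(1).$$
If $L\log L$ fails, the right-hand side tends to zero and \eqref{eq:lateas} follows. If $L\log L$ holds, then
$$\sum_{\ell<k\le t}\eta_{k,t}\le(CD_\ell+o(1))\sum_{k>\ell}\varphi(ck)\longrightarrow0,$$
and \eqref{eq:lateas} follows again. This completes the proof of Theorem \ref{theo:loglog}.

\section{Proof of Proposition \ref{prop:monotone} and Theorem \ref{theo:strong}}\label{sec:strong}

\subsection{Proof of Proposition \ref{prop:monotone}}

Take $A_s:=\{y:e^{-(\beta+1)s}\le w_s(y)\le1\}$. By (C1) and the bound $\tE(1/Y_s)=e^{\beta s}P_x(X_s\in J)\le e^{\beta s}$, the probability $\tP(X_s\notin A_s)$ is exponentially small.

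The set $A_s$ is the union of $O(s)$ pieces $A_s\cap\{2^i\le h<2^{i+1}\}$. On each piece and for $t\ge t_0$, the function $2^{-i}hg_B(\cdot,t)$ is nondecreasing with values in $[0,C]$, so it extends to such a function on $\R$. For any probability on $\R$, the nondecreasing functions $\R\to[0,1]$ are covered by $\exp(C/\varepsilon)$ brackets of width $\varepsilon$, with $C$ universal \cite[Theorem 2.7.5]{VW}. Apply this with $\varepsilon=s^{-2}$ to $\pi$ conditioned on each piece of positive measure, and multiply the brackets by $2^i/h\le1$. On a piece of measure zero, one bracket suffices. Combining the pieces gives $\exp(O(s^3))$ brackets of width $O(s^{-2})$.

\subsection{Proof of Theorem \ref{theo:strong}: lattice times}

The assumptions are invariant under a linear change of time, so we take $\delta=1$ and $t\in\N$. Let $k(t):=\lceil C_*\log\log t\rceil$. By Theorem \ref{theo:loglog}, it suffices to show that $W_{k(t),t}\to\nu(B)D_\infty$ almost surely.

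Assume (C3a), and write $k=k(t)$. For large $t$ we have $\log\log Q_k\le\frac12\log\log t$, and so $Q_k\le t-k$. By \eqref{eq:L1},
$$|W_{k,t}-\nu(B)D_k|\le o(1)D_k+C\,\xi_k(w_k\one_{A_k^c}).$$
The last term has mean $O(k^{-2})$, so it tends to zero almost surely as $k\to\infty$.

Assume (C3b). Apply Lemma \ref{lema:unif} to the family of all $g_B(\cdot,s)$, with $s\ge t_0$ an integer, divided by a common upper bound. By \eqref{eq:L1} and \eqref{eq:fixedk}, for each fixed $k$,
$$\limsup_{t\to\infty}|W_{k(t),t}-\nu(B)D_k|\le C\sum_{j>k}\sup_s|\Delta_j(g_B(\cdot,s))|.$$
The right-hand side tends to zero as $k\to\infty$. This proves (i).

\subsection{Proof of Theorem \ref{theo:strong}: all times}

By (i) and (T2), almost surely $W_{n\delta}\to D_\infty\nu$ vaguely for every $\delta\in\{1,1/2,1/3,\dots\}$. Let $I_n:=[n\delta,(n+1)\delta)$. Uniformly for $t$ in the closure of $I_n$,
$$1-o(1)\le\Lambda_t/\Lambda_{n\delta}\le e^{a\delta}+o(1).$$
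Fix a countable base of relatively compact open sets, closed under finite unions, and two of its elements $U,V$ with $\overline U\subseteq V$. Say that a particle in $U$ \emph{stays} if, during the next $\delta$ units of time, it neither branches nor leaves $V$. Particles stay independently, each with probability at least some $\omega_\delta$, and $\omega_\delta\to1$ as $\delta\to0$ by (T1). Below, $\varepsilon<\omega_\delta$ and $z$ are positive rationals.

\emph{Lower bound.} By Chebyshev's inequality,
$$P_x\Big(\inf_{t\in I_n}\xi_t(V)<\omega_\delta\,\xi_{n\delta}(U)-\varepsilon\Lambda_{n\delta}\ \Big|\ \F_{n\delta}\Big)\le\frac{W_{n\delta}(U)}{\varepsilon^2\Lambda_{n\delta}}.$$
This is almost surely summable. Apply the conditional Borel-Cantelli lemma and let $\varepsilon,\delta\to0$ to obtain
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}W_t(V)\ge D_\infty\nu(U).
\end{equation}

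\emph{Upper bound.} Let $E_n$ be the event that $\xi_t(U)\ge z\Lambda_{n\delta}$ for some $t\in I_n$. We claim that
$$P_x\big(E_n\cap\{\xi_{(n+1)\delta}(V)<(\omega_\delta-\varepsilon)z\Lambda_{n\delta}\}\big)\le\frac1{\varepsilon^2z\Lambda_{n\delta}}.$$
If $t$ is restricted to a finite subset of $I_n$, this is Chebyshev's inequality for the number of particles which stay, applied at the first $t$ with $\xi_t(U)\ge z\Lambda_{n\delta}$. As $U$ is open and paths are right-continuous, $E_n$ is the increasing union of these restricted events along dyadic grids. This proves the claim.

By the Borel-Cantelli lemma, $\limsup_tW_t(U)>z$ almost surely implies $D_\infty\nu(\overline V)\ge(\omega_\delta-\varepsilon)e^{-a\delta}z$. Hence
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}W_t(U)\le D_\infty\nu(\overline V).
\end{equation}
Almost surely \eqref{eq:lower} and \eqref{eq:upper} hold for all pairs $U,V$ as above. By regularity of $\nu$, we get $\liminf_tW_t(O)\ge D_\infty\nu(O)$ for all open $O$, and $\limsup_tW_t(\mathcal K)\le D_\infty\nu(\mathcal K)$ for all compact $\mathcal K$. This is vague convergence.

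\emph{Total mass.} Let $J\in\mathcal D$. For weak convergence we need $\limsup_tW_t(J)\le D_\infty\nu(J)$. Let $Z^*$ be one plus the number of children born during $[0,\delta]$ in a process started from one particle. Its mean is $\mu_\delta:=1+rm_1\int_0^\delta e^{\beta s}ds$. Given $\F_{n\delta}$, the variable $\sup_{t\in I_n}|\xi_t|$ is bounded by a sum of $|\xi_{n\delta}|$ independent copies of $Z^*$.

Let $N_n:=\lceil z\Lambda_{n\delta}\rceil$, and let $\pi_n$ be the probability that a sum of $N_n$ such copies exceeds $(\mu_\delta+\varepsilon)N_n$. Since $N_1+\dots+N_n=O(N_n)$, the classical strong law shows that the averages of an i.i.d.\ sequence of copies over consecutive blocks of lengths $N_n$ converge to $\mu_\delta$ almost surely. The blocks are independent, so $\sum_n\pi_n<\infty$ by the second Borel-Cantelli lemma.

On $\{D_\infty\nu(J)<z\}$ we have $|\xi_{n\delta}|\le N_n$ eventually, and therefore $\limsup_tW_t(J)\le(\mu_\delta+\varepsilon)z$ almost surely. Let $\varepsilon,\delta\to0$ and $z\downarrow D_\infty\nu(J)$ to conclude.

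\section{Proof of Theorem \ref{theo:counter}}\label{sec:counter}

The motion writes a random binary word, one letter at a time. During successive periods, its survival probability favors the words whose beginning lies in a small set. Every small set is used once, including the set of beginnings which the population has actually produced.

\subsection{Part I}

Let $J$ be the discrete space of finite binary words, $|y|$ the length of $y$, and $x$ the empty word. List all the pairs $(k,\mathcal S)$ with
$$k\ge1,\qquad\mathcal S\subseteq\{0,1\}^k,\qquad\#\mathcal S\le2^{k/2}$$
as a sequence $(k_j,\mathcal S_j)_{j\ge1}$ with $k_j$ nondecreasing. Then $k_j\le j$ and $k_j\to\infty$. Set $f(y):=9/8$ if $j:=\lfloor|y|^{1/3}\rfloor\ge1$ and the first $k_j$ letters of $y$ form a word of $\mathcal S_j$. Otherwise set $f(y):=1$. Define
$$h(y):=\frac{|y|+1}{f(y)}.$$
From $y$, the chain $X$ jumps to each of the two one-letter extensions $y'$ at rate $h(y)/(2h(y'))$. These two rates add up to at most $9/8$, and we choose the rate of absorption so that the total rate is exactly $9/8$. If $y'$ extends $y$ by $n$ letters, then
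$$P_y(X_t=y')=e^{-t/8}\,\frac{h(y)}{h(y')}\cdot e^{-t}\frac{t^n}{n!}\,2^{-n}.$$
So $h$ is an eigenfunction with $\lambda=1/8$. Under $\tP_y$, the chain appends uniform letters at the jump times of a Poisson process $\Pi$ of rate one. Take $m\equiv2$ and $r=1/4$, so that $a=1/8$ and (A1) holds.

Let $p(t):=1/t$ and let $\nu$ be any probability on $J$. Only its total mass matters, since $\C_X=\{J\}$. Then
$$g_J(y,t)=\tE_y\Big(\frac{t\,f(X_t)}{|y|+\Pi_t+1}\Big).$$
The variable $t/(\Pi_t+1)$ has mean at most $1$ and second moment at most $2$. It follows that $g_J\le9/8$ and that, as $t\to\infty$,
\begin{equation}\label{eq:gf}
g_J(y,t)=\tE_y(f(X_t))+o(1)\qquad\text{uniformly for }|y|\le4\sqrt t.
\end{equation}
Moreover, with $j=\lfloor(|y|+\Pi_t)^{1/3}\rfloor$,
\begin{equation}\label{eq:small}
\tP_y\big(f(X_t)\ne1\,\big|\,\Pi_t\big)\le2^{|y|-k_j/2}\qquad\text{if }j\ge1\text{ and }k_j\ge|y|.
\end{equation}
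Thus $g_J(y,t)\to1$ for every $y$, which gives (A2) and (C2). The sets $\{h\le n\}$ are finite, so the convergence is uniform on them.

Since $8/9\le h(y)\le|y|+1$, the variables $h(X_t)$ are square integrable, and (C1) holds with $\zeta=1$ and $\gamma=a$. By \cite[Theorem 2.5]{JS},
$$\sup_t\E_x(D_t^2)=r\,\E(m^2-m)\int_0^\infty\tE(Y_s)\,ds,$$
which is finite.

Finally, take $A_s:=\{|y|\le3s\}$, so that $\tP(X_s\notin A_s)$ is exponentially small. This set has at most $2^{3s+1}$ points. Hence the covering in (C3b) holds with $Q_s=(2s^2+1)^{2^{3s+1}}$. For (C3a) take $Q_s=\exp(e^{6s})$. At most $2^{2^{8s}+1}$ indices $j$ have $k_j\le8s$, and $2^8<e^6$. So if $s$ is large, $t\ge Q_s$ and $\Pi_t\ge t/2$, then $k_j>8s$ in \eqref{eq:small}, and the bound there is at most $2^{-s}$ on $A_s$. Together with \eqref{eq:gf}, this gives the convergence in (C3a). In both cases $\log\log Q_s=O(s)$.

\subsection{Part II}

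The expected number of particles at time $s$ whose length is outside $[s/3,3s]$ is at most $\frac98e^{s/8}P(\Pi_s\notin[s/3,3s])$. By Chernoff's bound this probability is at most $2e^{-s/4}$. So, almost surely, for all large integers $s$ all particles at time $s$ have length in $[s/3,3s]$.

Let $s:=\lfloor\sqrt t\rfloor$. By Theorem \ref{theo:loglog}, \eqref{eq:L1} and \eqref{eq:gf}, almost surely as $t\to\infty$ in $\N$,
\begin{equation}\label{eq:repr}
W_t(J)=\sum_{u\in\oxi_s}w_s(u_s)\,\tE_{u_s}(f(X_{t-s}))+o(1).
\end{equation}
All limit points of $W_t(J)$ therefore lie in $[D_\infty,\frac98D_\infty]$. The value $D_\infty$ is one of them, by Theorem \ref{theo:weak}.

Let $\mathcal V_k$ be the set of words of length $k$ ever occupied by a particle. Counting the jumps into length $k$ with the many-to-one formula, we get
$$\E_x(\#\mathcal V_k)\le\frac98\int_0^\infty e^{z/8}P(\Pi_z=k-1)\,dz=\frac98\Big(\frac87\Big)^k.$$
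As $8/7<\sqrt2$, almost surely $\#\mathcal V_k\le2^{k/2}$ for all large $k$. For each such $k$ there is a random $j\ge k$ with $(k_j,\mathcal S_j)=(k,\mathcal V_k)$.

Consider the time $t=j^3+j^2$. For $k$ large, every particle at time $s=\lfloor\sqrt t\rfloor$ has length at least $s/3\ge j\ge k$, so its first $k$ letters form a word of $\mathcal S_j$. Starting from any such position, the length of $X_{t-s}$ under $\tP$ has mean $t+O(j^{3/2})$ and variance at most $t$. By Chebyshev's inequality, it lies in $[j^3,(j+1)^3)$ with probability $1-O(1/j)$, and in that case $f(X_{t-s})=9/8$. By \eqref{eq:repr}, $W_t(J)\to\frac98D_\infty$ along these times. Since $\E_x(W_t(J))\to1$, the proof is complete.

\section{Examples and applications: the proofs}\label{sec:examples2}

\subsection{Verifying Assumptions \ref{assumpA} for killed L\'evy processes}

We use three known facts.
\begin{enumerate}
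\item[F1.] The function $V$ is positive and nondecreasing on $(0,\infty)$, and $V(y)/y$ has a finite positive limit at infinity by the renewal theorem. Also $\E_y^*(V(S_t)\one_{\{\tau>t\}})=V(y)$, see \cite{CD}. The same holds for $\hat V$ and $-S$.
\item[F2.] There is $c_0>0$ such that, for all $y,z>0$,
$$\lim_{t\to\infty}t^{3/2}\,\E_y^*\big(e^{-zS_t}\one_{\{\tau>t\}}\big)=c_0V(y)\int_0^\infty e^{-zv}\hat V(v)\,dv.$$
See Hirano \cite{Hir}, and also \cite{KP,RSZ}.
\item[F3.] Under $P_y$ and under $P_y^*$, the events $\{\tau>t\}$ and $\{S_t-y\ge b\}$ are positively correlated. This is Harris' inequality for the increments over a dyadic partition, followed by a passage to the limit.
\end{enumerate}
By the definition of $P^*$,
$$P_y(X_t\in B)=e^{\vartheta y-\lambda t}\,\E_y^*\big(e^{-\vartheta S_t}\one_{\{S_t\in B,\ \tau>t\}}\big).$$
So (F1) gives (A1). Let $p(t)$ be the appropriate multiple of $t^{-3/2}$. By (F2) and the continuity theorem for Laplace transforms, $g_B(y,t)\to\nu(B)$ for all Borel $B\subseteq J$ with boundary of zero Lebesgue measure. We let $\C_X$ consist of these sets. It remains to bound $g_J$.

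By (F1) and (F3),
$$V(y)\ge V(\sqrt t)\,P_y^*(\tau>t)\,P_0^*(S_t\ge\sqrt t).$$
By the central limit theorem, $P_y^*(\tau>t)\le CV(y)/\sqrt t$ for all $y>0$ and all $t$ larger than a constant. The analogous bound holds for $-S$.

We now split $[0,3t]$ into three equal parts, a standard device (see for instance \cite{DW}). Let $j\ge0$ be an integer. On the event $\{\tau>3t,\ S_{3t}\in(j,j+1]\}$, the process survives the first part. The time reversal of the last part, which is a copy of $-S$, survives when started at $j+2$. Given the increments in these two parts, the increment over the middle part lies in a prescribed interval of length one. By the Kolmogorov-Rogozin inequality, this last event has probability at most $C/\sqrt t$. Hence
$$P_y^*\big(\tau>3t,\ S_{3t}\in(j,j+1]\big)\le CV(y)(j+1)t^{-3/2}.$$
It follows that $g_J(y,3t)\le C\sum_j(j+1)e^{-\vartheta j}$, and (A2) holds.

\subsection{Verifying the remaining assumptions}

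Up to time $t$, the measure $\tP$ has density $V(S_t)\one_{\{\tau>t\}}/V(x)$ with respect to $P_x^*$. Therefore $\tE(V(X_t))\le C(1+t)$ and $\tE(1/V(X_s))\le1/V(x)$. Let $\Psi^*(z):=\Psi(\vartheta+z)+\lambda$. By the Cauchy-Schwarz inequality, for small $z>0$,
$$\tE\big(e^{z(X_t-X_s)}\big)\le C(1+t)^{1/2}e^{\Psi^*(2z)(t-s)/2}.$$
Since $Y_t/Y_s=e^{-a(t-s)}V(X_t)V(X_s)^{-1}e^{\vartheta(X_t-X_s)}$, H\"older's inequality gives, for small $\zeta\le1/3$,
$$\tE\big((Y_t/Y_s)^\zeta\big)\le C(1+t)\exp\Big(\big(\tfrac16\Psi^*(6\zeta\vartheta)-a\zeta\big)(t-s)\Big).$$
Because $\Psi^*(z)=O(z^2)$ as $z\to0$, this yields (C1) for every $a>0$.

Condition (C2) holds because $J\in\C_X$. Let $\mathcal D$ consist of the half-lines $(b,\infty)$ with $b\ge0$ rational. Coupling by translation shows that $y\mapsto P_y(X_t\in(b,\infty))$ is nondecreasing, so these sets satisfy (C3) by Proposition \ref{prop:monotone}. This gives (T2), and (T1) follows from translation invariance and right-continuity. Theorems \ref{theo:weak}, \ref{theo:loglog} and \ref{theo:strong} now yield all of Theorem \ref{theo:levy}, except for the positivity of $D_\infty$ on the event $\Theta$ of non-extinction.

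\subsection{Strict positivity of the limit}

Suppose that $L\log L$ holds, and let $\pi_1(y):=P_y(D_\infty>0)$ and $\pi_2(y):=P_y(\Theta)$. The function $\pi_1$ is positive by Theorem \ref{theo:loglog}(i). It is nondecreasing, by translation and the monotonicity of $h$. Choose $b>0$ with $P_0(S_1\ge b)>0$. By (F3),
$$\pi_1(y)\ge e^{-r}\pi_1(b)\,P_0(S_1\ge b)\,P_y(\tau>1),$$
whereas $\pi_2(y)\le\E_y(|\xi_1|)=e^\beta P_y(\tau>1)$. So $\pi_1\ge\varepsilon\pi_2$ for some $\varepsilon>0$, and
$$P_x(D_\infty>0\,|\,\F_k)=1-\prod_{u\in\oxi_k}(1-\pi_1(u_k))\ge1-e^{-\varepsilon\xi_k(\pi_2)}\ge1-e^{-\varepsilon P_x(\Theta|\F_k)}.$$
Letting $k\to\infty$ gives $\one_{\{D_\infty>0\}}\ge(1-e^{-\varepsilon})\one_\Theta$ almost surely. This completes the proof of Theorem \ref{theo:levy}.

\subsection{Proof of Theorem \ref{theo:stable}}

Take $h\equiv1$, $\lambda=0$, $p(t)=t^{-d/\sigma}$ and $\nu(dy)=f(0)\,dy$, and let $\C_X$ be the class of bounded Borel sets. By scaling,
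$$g_B(y,t)=\int_Bf\big(t^{-1/\sigma}(y'-y)\big)\,dy'.$$
As $f$ is bounded and continuous, Assumptions \ref{assumpA} hold. Conditions (C1), (C2) and (T1) are immediate. Let $A_s$ be the ball of radius $s^{3/\sigma}$ around $x$, so that $\tP(X_s\notin A_s)=O(s^{-2})$. Then (C3a) holds with $Q_s=3s^4$. Theorem \ref{theo:strong} applies with $\mathcal D$ the family of bounded half-open boxes with rational corners.

\section{Conclusions and future work}\label{sec:conclusions}

Under Assumptions \ref{assumpA}, the law of large numbers in probability always holds, and the question of $L^q$ convergence reduces entirely to the additive martingale. The strong law needs a further hypothesis, and $o(s)$ cannot be replaced by $O(s)$ in (C3). Our conditions are not a characterization, however, and we do not know whether (C1) and (C2) can be removed. We also do not know whether the strong law can fail for an irreducible motion which has $\nu$ as its Yaglom limit, since the chain of Section \ref{sec:counter} has neither property. Finally, our proofs use the independence of the tree and the motion, so branching rates which depend on the position remain to be treated.

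\end{document}
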